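\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}

\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\zb}{\mathbf{0}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Nm}{\mathrm{Nm}}
\DeclareMathOperator{\tr}{tr}
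\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Span of Restricted Hilbert Theta Functions]{A Trace Criterion for the Span of Restricted Hilbert Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogo and Li proved that, over a totally real field $F$ of degree $2$ or $3$, the diagonal restrictions of theta series of unimodular lattices span the corresponding spaces of elliptic modular forms. We decide this question for every totally real field of sufficiently large degree: the restrictions span if and only if the inverse different of $F$ contains a totally positive element of trace one. In the remaining degrees, any exception to this criterion contains one of finitely many fields different from $\Qb$.
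\end{abstract}
\maketitle

\section{Introduction}

The theta functions of positive definite, even unimodular $\Zb$-lattices of rank $2w$ span the space $M_w$ of modular forms of weight $w$ on $\SL_2(\Zb)$ whenever $4\mid w$. One can ask whether this remains true if the lattices are required to be modules over the integers of a given number field.

Let $F$ be a totally real field of degree $d$, with ring of integers $\Oc_F$, different $\df_F$ and real embeddings $\alpha\mapsto\alpha_j$. Put $d_2:=\gcd(2,d)$, and call $k>0$ \emph{admissible} if it is a multiple of $4/d_2$. Equivalently, $k$ is even and $4\mid kd$. Let $(L,Q)$ be a totally positive definite $\Oc_F$-lattice of rank $2k$, with $k$ admissible, such that the $\Zb$-lattice $(L,\tr Q)$ is even unimodular. Then
\[
\theta_L(z):=\sum_{v\in L}e^{2\pi i\sum_jQ(v)_jz_j},\qquad z\in\Hb^d,
\]
is a Hilbert modular form of parallel weight $k$ on $\SL_2(\Oc_F)$. These functions, together with $1$, span a graded algebra $\Mcal^\theta_F$. The diagonal restriction $f^\Delta(\tau):=f(\tau,\dots,\tau)$ maps it to $\Mcal_\Qb^{(4d/d_2)}$, where $\Mcal_\Qb^{(N)}:=\bigoplus_{n\ge0}M_{Nn}$. Bogo and Li \cite{BL} proved that
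\begin{equation}\label{eq:main}
(\Mcal^\theta_F)^\Delta=\Mcal_\Qb^{(4d/d_2)}
\end{equation}
for $d=2,3$, and conjectured the same for all $F$. They also verified \eqref{eq:main} by computer for the fields of degree $4$, $5$ and $6$ with small discriminant, leaving two sextic fields undecided.

The coefficient of $q=e^{2\pi i\tau}$ in $\theta_L^\Delta$ counts the $v\in L$ with $\tr Q(v)=1$. So \eqref{eq:main} can hold only if
\begin{equation}\label{eq:T}
\text{there is a totally positive }\nu\in\df_F^{-1}\text{ with }\tr\nu=1.\tag{T}
\end{equation}
Yatsyna \cite{Ya} studied this condition in connection with universal quadratic forms. He deduced from a formula of Siegel that it always holds when $d\le5$ or $d=7$. He also showed that it fails for $\Qb(\zeta_n+\zeta_n^{-1})$ when $n>20$ is odd, squarefree and composite. The case $n=21$ is one of the two sextic fields just mentioned. Our main result is that in large degree there is no other obstruction.

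\begin{thm}\label{thm:main}
There is an absolute constant $d_0$ such that, for every totally real field $F$ of degree $d\ge d_0$, equation \eqref{eq:main} holds if and only if $F$ satisfies \eqref{eq:T}.
\end{thm}

For example, if $n$ is large, odd and squarefree, then \eqref{eq:main} holds for $\Qb(\zeta_n+\zeta_n^{-1})$ exactly when $n$ is prime, in which case one can take $\nu=(2-\zeta_n-\zeta_n^{-1})/n$.

Theorem \ref{thm:main} comes from a statement that is uniform in the field and the weight. Write $S_{F,k}$ for the space of cusp forms of parallel weight $k$ on $\SL_2(\Oc_F)$, and $S_w:=S_{\Qb,w}$.

\begin{thm}\label{thm:weight}
There is an absolute constant $w_0$ such that the following are equivalent for every totally real field $F$, of any degree $d$, and every admissible $k$ with $kd\ge w_0$.
\begin{enumerate}
\item $F$ satisfies \eqref{eq:T}.
\item The forms $\theta_L^\Delta$ with $L$ of rank $2k$ span $M_{kd}$.
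\item The diagonal restriction $S_{F,k}\to S_{kd}$ is surjective.
\end{enumerate}
\end{thm}

The weights below $w_0$ are governed by finitely many fields. Recall that $F$ is \emph{primitive} if its only subfields are $\Qb$ and $F$.

\begin{thm}\label{thm:finite}
\begin{enumerate}
\item There is a finite set $\Ec$ of totally real fields different from $\Qb$ such that \eqref{eq:main} holds for every totally real field that satisfies \eqref{eq:T} and contains no copy of a member of $\Ec$.
\item For every $d$, equation \eqref{eq:main} holds for all but finitely many primitive totally real fields of degree $d$.
\end{enumerate}
\end{thm}

These results suggest the following corrected form of the conjecture in \cite{BL}.

\begin{conj}\label{conj}
Equation \eqref{eq:main} holds for every totally real field satisfying \eqref{eq:T}.
\end{conj}

We do not prove Conjecture \ref{conj} in full. What remains open is the case of fields of degree less than $d_0$ that contain a member of $\Ec$. The value of $d_0$ that our proof gives is far too large for a computer search.

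The proof in \cite{BL} rests on Petersson products with one restricted Eisenstein series. For large $d$ one needs at least about $d/6$ independent forms already in the lowest weight, so we argue differently. In Section \ref{sec:cusp} we average $\theta_L$ over the lattices containing a primitive vector of norm $n\nu$. This lets us prescribe a fixed positive proportion of the first $kd$ Fourier coefficients. In Sections \ref{sec:small} and \ref{sec:kernel} we show that, away from the cusp, the restricted Bergman kernel of $S_{F,k}$ is close to the Bergman kernel of $S_{kd}$. Here \eqref{eq:T} is used a second time: it forces all subfields of $F$ to have large discriminant, and as a result $F$ has only $e^{o(d)}$ integers of bounded height. The two constructions are combined in Section \ref{sec:proof}, and Theorem \ref{thm:finite} is proved in Section \ref{sec:bounded}.

\section{Preliminary}

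Throughout, $k$ is admissible and $w:=kd$. We write $D_F$ for the discriminant of $F$, and $\Gamma_F:=\SL_2(\Oc_F)/\{\pm1\}$. The first lemma is essentially due to Dobrowolski \cite{Do}; see also \cite{Ya}.

\begin{lemma}\label{lem:disc}
If $F$ satisfies \eqref{eq:T}, then $D_E\ge n^n$ for every subfield $E\subset F$ of degree $n$.
\end{lemma}

\begin{proof}
The element $\nu':=\tr_{F/E}\nu\in\df_E^{-1}$ is totally positive of trace one. Hence $1\le\Nm(\nu'\df_E)\le n^{-n}D_E$ by the inequality of arithmetic and geometric means.
\end{proof}

We will only need the lattices of one genus. Let $(V,Q)$ be a totally positive $F$-quadratic space of dimension $2k$ that is hyperbolic at all finite places. If $4\mid k$, we can take a sum of copies of $E_8\otimes F$. If $d$ is even, we can take a sum of copies of the quaternion algebra ramified exactly at the real places. Put $(v,u):=Q(v+u)-Q(v)-Q(u)$. For each prime $\pf$, fix a generator $\varpi$ of $\df_F\Oc_\pf$. Let $\Gc$ be the set of lattices $L\subset V$ such that every $L_\pf$ has a basis $e_1,f_1,\dots,e_k,f_k$ with
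\begin{equation}\label{eq:hyp}
\varpi\, Q\Big(\sum_i x_ie_i+x_i'f_i\Big)=\sum_i x_ix_i'.
\end{equation}
Any lattice in $V$ has such a basis at almost all $\pf$ and can be modified at the others. So $\Gc$ is a non-empty genus, and $(L,\tr Q)$ is even unimodular of rank $2w$ for $L\in\Gc$. Let $\Theta_{F,k}$ be the span of the $\theta_L$ with $L\in\Gc$. We write $\Av$ for the average over the classes in $\Gc$, with weights proportional to $1/|\mathrm{Aut}(L)|$.

The next result is an instance of the basis problem. We recall the standard proof, which follows B\"ocherer's argument over $\Qb$ \cite{Bo}.

\begin{prop}\label{prop:basis}
For any $L\in\Gc$ we have $\Theta_{F,k}=\Cb\theta_L\oplus S_{F,k}$. In particular, $\Theta_{F,k}^\Delta=M_w$ if and only if $S_{F,k}^\Delta=S_w$.
\end{prop}

\begin{proof}
The constant terms of $\theta_L$ at the cusps depend only on the genus, which gives one inclusion. For the other, consider the Siegel Eisenstein series on $\mathrm{Sp}_4(\Ab_F)$ attached to the standard section that is spherical at the finite places and of weight $k$ at the real places. Since $V$ is anisotropic, the Siegel--Weil formula of Kudla and Rallis \cite{KR} applies, also for $k=2$. It says that this series is holomorphic at $s=k-3/2$, and that its value there is a non-zero multiple of the average over $\Gc$ of the theta series of degree two.

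The space $S_{F,k}$ has a basis of forms $f$ that each generate an irreducible cuspidal representation $\pi$ of $\SL_2(\Ab_F)$. Pull the Eisenstein series back to $\SL_2\times\SL_2$ and integrate against such an $f$. The doubling formula \cite[Part A]{GPSR} gives
\[
\Av\big(\langle f,\theta_L\rangle\,\theta_L\big)=c\,\frac{L(k-1,\pi,\mathrm{Ad})}{\zeta_F(k)\zeta_F(2k-2)}\,f .
\]
Here $c\ne0$, since each archimedean integral is a non-zero multiple of the squared $L^2$-norm of the lowest weight matrix coefficient. The $L$-function is the adjoint $L$-function of a cuspidal representation of $\mathrm{GL}_2(\Ab_F)$ \cite{LL}, which is finite and non-zero at every real point $\ge1$ \cite{GJ,JS}. Hence $f\in\Theta_{F,k}$.
\end{proof}

Finally we need a bound for representation numbers. It is proved by the polynomial method of \cite{DGS}; see \cite{RS2} for a sharper version.

\begin{lemma}\label{lem:DGS}
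A positive definite integral $\Zb$-lattice of rank $n$ has at most $\binom{n+2j}{2j}$ vectors $x$ with $(x,x)=j$. In particular, the coefficient of $q^l$ in $\theta_L^\Delta$ is at most $4^w16^l$ for $L\in\Gc$.
\end{lemma}

\begin{proof}
Among the vectors $y$ with $(y,y)=j$, the polynomial $\prod_{i=-j}^{j-1}((x,y)-i)$ is non-zero only at $y=x$. So these polynomials of degree $2j$ in $n$ variables are linearly independent. For the last claim take $n=2w$ and $j=2l$.
\end{proof}

We will also use the inequality
\begin{equation}\label{eq:binom}
\binom{a+b}{a}=\sum_i\binom ai\binom bi\le\sum_i\frac{(ab)^i}{i!^2}\le e^{2\sqrt{ab}}.
\end{equation}

\section{Fourier Coefficients at the Cusp}\label{sec:cusp}

Let $\alpha\in\df_F^{-1}$ be totally positive. Let $r_L^*(\alpha)$ be the number of $v\in L$ with $Q(v)=\alpha$ that are primitive, meaning that $Fv\cap L=\Oc_Fv$. The space $V$ represents $\alpha$ by the Hasse--Minkowski theorem, and each $L_\pf$ contains the primitive vector $e_1+\varpi\alpha f_1$ of norm $\alpha$. By Witt's theorem it follows that $r_L^*(\alpha)>0$ for some $L\in\Gc$. So we can define
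\[
G_\alpha:=\frac{\Av\big(r^*_L(\alpha)\,\theta_L^\Delta\big)}{\Av\big(r_L^*(\alpha)\big)}\in\Theta_{F,k}^\Delta.
\]
For $F=\Qb$ this is the value at the origin of a Jacobi Eisenstein series, and \eqref{eq:density} below is the local form of the formula for its coefficients in \cite[\S2]{EZ}.

\begin{lemma}\label{lem:G}
We have
\[
G_\alpha=\sum_{x\in\Oc_F}q^{\tr(\alpha x^2)}+\sum_{l\ge1}b_\alpha(l)q^l,
\]
where $0\le b_\alpha(l)\le2^{8w}(l/w)^{w/4}$ for $1\le l\le w$.
\end{lemma}

\begin{proof}
For $r,\mu\in F$, let $A(r,\mu)$ be the average number of $F$-linearly independent pairs $v,u\in L$ with $v$ primitive and
\begin{equation}\label{eq:gram}
Q(v)=\alpha,\qquad(v,u)=r,\qquad Q(u)=\mu.
\end{equation}
The pairs with $u\in Fv$ give the first sum in the lemma, so
\[
b_\alpha(l)=\Av\big(r_L^*(\alpha)\big)^{-1}\sum_{r,\mu:\ \tr\mu=l}A(r,\mu).
\]
We claim that for every $t\in\{1,2,4,8,\dots\}$,
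\begin{equation}\label{eq:scale}
A(tr,t^2\mu)\ge3^{-d}\,t^{(2k-3)d}A(r,\mu).
\end{equation}
Granting this, choose $t$ with $w/4<t^2l\le w$. Then $b_\alpha(t^2l)\le2^{6w}$ by Lemma \ref{lem:DGS}. Since $(2k-3)d\ge w/2$, we obtain
\[
b_\alpha(l)\le3^dt^{-w/2}b_\alpha(t^2l)\le3^d\,2^{6w}(4l/w)^{w/4}\le2^{8w}(l/w)^{w/4}.
\]

To prove \eqref{eq:scale} we may assume $A(r,\mu)\neq0$. Fix $L\in\Gc$ and a pair $v_0,u_0\in V$ satisfying \eqref{eq:gram}, with stabilizer $H\subset \mathrm{O}_V$. By Witt's theorem, the solutions of \eqref{eq:gram} form one orbit over $F$ and over each $F_\pf$. Write $\Av$ as an integral over $\mathrm{O}_V(F)\backslash \mathrm{O}_V(\hat F)$ and unfold it. This gives
\[
A(r,\mu)=c_H\prod_\pf\vol\{g\in \mathrm{O}_V(F_\pf)/H(F_\pf):\ gv_0\in L_\pf\text{ is primitive},\ gu_0\in L_\pf\},
\]
where $c_H$ depends only on $H$ and the chosen measures. The pair $v_0,tu_0$ has the same stabilizer, and gives the same factors at odd $\pf$.

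Let $\pf\mid2$. We may take as invariant measure the measure on the fibre \eqref{eq:gram} of $V_\pf^2\to F_\pf^3$ induced by Haar measures on these two spaces. The map $u\mapsto tu$ multiplies the two Haar measures by $|t|_\pf^{2k}$ and $|t|_\pf^3$, hence the fibre measure by $|t|_\pf^{2k-3}$. Therefore
\begin{equation}\label{eq:ratio}
\frac{A(tr,t^2\mu)}{A(r,\mu)}=t^{(2k-3)d}\prod_{\pf\mid2}\frac{\delta_\pf(tr,t^2\mu)}{\delta_\pf(r,\mu)},
\end{equation}
where $\delta_\pf(r,\mu)$ is the fibre measure of the set of solutions of \eqref{eq:gram} in $L_\pf^2$ with $v$ primitive.

For each such $v$, the basis in \eqref{eq:hyp} can be chosen so that $v=e_1+\varpi\alpha f_1$. Indeed, after possibly exchanging the $e_i$ with the $f_i$, we can use $\mathrm{GL}_k(\Oc_\pf)$ to make $(x_i)=(1,0,\dots,0)$, and then an alternating shear to remove $x_2',\dots,x_k'$. Write $u=xe_1+x'f_1+u'$ with $u'$ orthogonal to $e_1,f_1$. Then \eqref{eq:gram} becomes
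\[
x'=\varpi(r-\alpha x),\qquad\varpi Q(u')=P(x):=\varpi(\alpha x^2-rx+\mu).
\]
Put $p:=\Nm(\pf)$. The coordinates $x_2,\dots,x_k$ of $u'$ generate $\pf^i$ with probability $(1-p^{1-k})p^{-i(k-1)}$, and in that case $\varpi Q(u')$ is uniformly distributed in $\pf^i$. So, up to a positive factor independent of $r$ and $\mu$,
\begin{equation}\label{eq:density}
\delta_\pf(r,\mu)=\sum_{i\ge0}p^{-i(k-2)}\vol\{x\in\Oc_\pf:P(x)\in\pf^i\},\qquad\vol(\Oc_\pf)=1.
\end{equation}

Let $c\ge0$ be the least valuation of a coefficient of $P$. The terms with $i\le c$ add up to $\sigma:=\sum_{i=0}^cp^{-i(k-2)}\ge1$, and the others to at most $\int_{\Oc_\pf}(\ord P(x)-c)\,dx$. By Gauss's lemma the integrand is $\sum_\xi\ord(x-\xi)$, where $\xi$ runs over the integral roots of $P$ in $\overline{F_\pf}$. If $x_0\in\Oc_\pf$ is closest to $\xi$, then $\ord(x-\xi)\le\ord(x-x_0)$, and the latter has integral $1/(p-1)\le1$. Thus \eqref{eq:density} lies between $\sigma$ and $\sigma+2\le3\sigma$. Replacing $(r,\mu)$ by $(tr,t^2\mu)$ does not decrease $c$. So each of the at most $d$ quotients in the product in \eqref{eq:ratio} is at least $1/3$, which proves \eqref{eq:scale}.
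\end{proof}

Put $\varepsilon_0:=e^{-52}$ and $C_0:=e^7$. For a polynomial $p$, let $\|p\|_1$ be the sum of the absolute values of its coefficients.

\begin{prop}\label{prop:cusp}
Suppose that $F$ satisfies \eqref{eq:T}. For every $p\in\Cb[q]$ of degree at most $\varepsilon_0w$, there is $h\in\Theta_{F,k}^\Delta$ with
\[
h=p+\sum_{l>\varepsilon_0w}c_lq^l,\qquad|c_l|\le C_0^w\,16^l\,\|p\|_1.
\]
\end{prop}

\begin{proof}
Let $N:=\lfloor\varepsilon_0w\rfloor$, and let $\mathbf e_0,\dots,\mathbf e_N$ be the standard basis of $\Cb^{N+1}$. Consider the linear map $\Cb^{N+1}\to\Cb[q]/(q^{N+1})$ that sends $\mathbf e_0$ to $G_{(N+1)\nu}$ and $\mathbf e_n$ to $G_{n\nu}$ for $n\ge1$. We use $\ell^1$-norms on both sides. By Lemma \ref{lem:G} this map is $R+B$, where
\[
R\mathbf e_0=1,\qquad R\mathbf e_n=1+\sum_{j\ge1}s(j)q^{nj},\qquad s(j):=\#\{x\in\Oc_F:\tr(\nu x^2)=j\},
\]
and $\|B\|\le w2^{8w}\varepsilon_0^{w/4}\le e^{-6w}$.

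Since $\tr\nu=1$, we have $s(1)\ge2$. So $s$ has an inverse $s'$ under Dirichlet convolution, and
\[
q^n=\sum_{j\le N/n}s'(j)\,R(\mathbf e_{nj}-\mathbf e_0)\qquad(1\le n\le N).
\]
Now $|s'(j)|\le\sum s(j_1)\cdots s(j_m)$, where the sum is over the ordered factorizations $j=j_1\cdots j_m$ into integers $\ge2$. By induction there are at most $j^2$ of these. Each satisfies $\sum_i\sqrt{j_i}\le m2^{(1-m)/2}\sqrt j\le\frac32\sqrt j$. The bilinear form $\tr(\nu xy)$ is integral on $\Oc_F$, so Lemma \ref{lem:DGS}, \eqref{eq:binom} and $2d\le w$ give $s(j_i)\le e^{2\sqrt{j_iw}}$. Hence $|s'(j)|\le w^2e^{3w}$ for $j\le w$, and $\|R^{-1}\|\le2w^3e^{3w}\le e^{5w}$.

It follows that $R+B$ is invertible, with inverse of norm at most $2e^{5w}$. Let $h$ be the combination of the $G_{n\nu}$ with coefficient vector $(R+B)^{-1}p$. By Lemma \ref{lem:DGS}, $|c_l|\le2e^{5w}4^w16^l\|p\|_1\le C_0^w16^l\|p\|_1$.
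\end{proof}

\section{Small Integers and Small Matrices}\label{sec:small}

We use two results from outside the theory of modular forms. The first is the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}: if every sublattice of a lattice $\Lambda\subset\Rb^d$ has covolume at least $1$ in its real span, then
\begin{equation}\label{eq:RM}
\sum_{x\in\Lambda}e^{-100\pi(\log d+2)^2\|x\|^2}\le\frac32.
\end{equation}
The second is the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. Let $U_1,U_2$ be non-zero $\Qb$-subspaces of a number field, $U_1U_2$ the span of their products, and $H$ the field of all $x$ with $xU_1U_2\subset U_1U_2$. Then
\begin{equation}\label{eq:kneser}
\dim U_1U_2\ge\dim U_1+\dim U_2-\dim H.
\end{equation}
Results of this type were applied to successive minima of orders by Vemulapalli \cite{Ve}.

\begin{prop}\label{prop:box}
Let $A,\epsilon>0$. Suppose that $F$ satisfies \eqref{eq:T} and that $d$ is large in terms of $A$ and $\epsilon$. If $B_1,\dots,B_d\ge1$ and $\prod_jB_j\le e^{Ad}$, then the set
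\[
X:=\{x\in\Oc_F:|x_j|\le B_j\text{ for all }j\}
\]
has at most $e^{\epsilon d}$ elements.
\end{prop}

\begin{proof}
Suppose that $|X|>e^{\epsilon d}$. For $i\ge0$ define a Euclidean norm on $F\otimes\Rb$ by
\[
\|x\|_{(i)}^2:=\frac1d\sum_jx_j^2B_j^{-2i},
\]
and let $\covol_i$ be the corresponding covolume, with $\covol_i(0)=1$. Let $U\ni1$ be the $\Qb$-span of $X$, and $E$ the field generated by $X$.

We first show that a bounded power of $U$ is equal to $E$. We have $\|x\|_{(1)}\le1$ on $X$, while $\|x\|_{(1)}\ge e^{-A}$ for $0\ne x\in\Oc_F$ because $|\Nm(x)|\ge1$. Packing balls in $U\otimes\Rb$ gives $|X|\le(1+2e^A)^{\dim U}$, so
\[
\dim U\ge\sigma d,\qquad\sigma:=\epsilon/\log(1+2e^A).
\]
Suppose that $U^{i+1}\ne E$ with $i\ge1$, and let $H$ be the field stabilizing $U^{i+1}$. Then $H\subset U^{i+1}$, so $H\ne E$ and $U\not\subset H$. Thus $\dim UH\ge2\dim H$, and \eqref{eq:kneser} applied to $U^i$ and $UH$ gives $\dim U^{i+1}\ge\dim U^i+\frac12\dim U$. Therefore $U^s=E$ for $s:=\lceil2/\sigma\rceil$.

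Next we find a dense sublattice. Let $\lambda:=d^{-1/4}$, and choose a sublattice $M\subset\Oc_F$ that minimizes $\lambda^{-\rk M}\covol_1M$. If the minimum were $1$, then \eqref{eq:RM} applied to $\lambda^{-1}\Oc_F$ would give $|X|\le\frac32\exp(100\pi(\log d+2)^2\sqrt d)$, which is false for large $d$. So $M\ne0$, and by minimality
\begin{equation}\label{eq:dense}
\covol_1M/\covol_1M'\le\lambda^{\rk M-\rk M'}\qquad\text{for all }M'\subset M.
\end{equation}

Let $\xi$ be a product of $s$ elements of $X$, so that $\|\xi x\|_{(s+1)}\le\|x\|_{(1)}$ for all $x$. For a sublattice $P\subset\Oc_F$, put $P':=P+\xi M$ and $M':=\{x\in M:\xi x\in\Qb P\}$. Multiplication by $\xi$ induces an isomorphism $M/M'\to P'/(P'\cap\Qb P)$ that does not increase the quotient norms. Since $P'\cap\Qb P$ contains $P$ with finite index, \eqref{eq:dense} gives
\[
\covol_{s+1}P'\le\lambda^{\rk P'-\rk P}\covol_{s+1}P.
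\]
Start from $P=0$ and add the lattices $\xi M$ one at a time. The result spans $U^sM=EM$ over $\Qb$. Hence the $\Oc_E$-module $\Lambda:=\Oc_F\cap EM$ satisfies
\begin{equation}\label{eq:upper}
\covol_{s+1}\Lambda\le\lambda^n,\qquad n:=\rk_\Zb\Lambda\ge[E:\Qb]\ge\sigma d.
\end{equation}

On the other hand, the dual of $\Lambda$ for the form $\tr_{F/\Qb}(xy)$ contains $\df_E^{-1}\Lambda$. By Lemma \ref{lem:disc}, the discriminant of this form on $\Lambda$ is thus at least $D_E^{n/[E:\Qb]}\ge(\sigma d)^n$. This means that $\covol_0\Lambda\ge\sigma^{n/2}$. As all $B_j\ge1$, the Cauchy--Binet formula gives $\covol_{s+1}\Lambda\ge e^{-A(s+1)d}\sigma^{n/2}$. Comparing with \eqref{eq:upper}, we get $d^{-1/4}\ge\sigma^{1/2}e^{-A(s+1)/\sigma}$, which is false for large $d$.
\end{proof}

We now pass to matrices. Write $\tau=x+iy$ and $\tau'=x'+iy'$ for points of $\Hb$. Let $\Fc$ be the standard closed fundamental domain of $\Gamma_\Qb$. Fix $Y\ge2$ and put $\Fc_Y:=\{\tau\in\Fc:y\le Y\}$. From now on $C\ge1$ denotes a constant that depends only on $Y$, and may change from line to line. Given $\tau,\tau'$, define for $\gamma\in\Gamma_F$ and $T\ge0$
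\[
\rho_j:=\dist(\gamma_j\tau,\tau'),\qquad\Gamma_F(T):=\Big\{\gamma\in\Gamma_F:\sum_j\rho_j\le T\Big\},
\]
where $\dist$ is the hyperbolic distance. With $g_\tau:=y^{-1/2}\smat yx01$, the matrix $g_{\tau'}^{-1}\gamma_jg_\tau$ has operator norm $e^{\rho_j/2}$. So the entries of $\gamma_j$ are bounded by $Ce^{\rho_j/2}$ when $\tau,\tau'\in\Fc_Y$. For $\mb\in\Zb_{\ge0}^d$ put $|\mb|:=\sum_jm_j$.

\begin{lemma}\label{lem:count}
Let $\tau\in\Fc_Y$.
\begin{enumerate}
\item For any $F$, any $\tau'\in\Hb$ and any $\mb$, at most $C^de^{|\mb|}$ elements of $\Gamma_F$ satisfy $\rho_j<m_j+1$ for all $j$.
\item Let $A,\epsilon>0$ and $\tau'\in\Fc_Y$. If $F$ satisfies \eqref{eq:T} and $d$ is large in terms of $A,\epsilon,Y$, then $|\Gamma_F(Ad)|\le e^{\epsilon d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a compact neighbourhood $\Omega$ of $1$ in $\SL_2(\Rb)$ such that the entries of $g-1$ have absolute value less than $1$ for all $g\in\Omega\Omega^{-1}$. The sets $\gamma\Omega^d$ with $\gamma\in\SL_2(\Oc_F)$ are disjoint, because a non-zero integer has a conjugate of absolute value at least $1$. For the $\gamma$ being counted, they lie in $\prod_j\{g:\dist(gi,\tau')\le m_j+C\}$, which has volume at most $C^de^{|\mb|}$.

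(2) Choose $S$ with $2\sqrt{A/S}\le\epsilon/2$, and put $m_j:=\lfloor\rho_j/S\rfloor$. For $\gamma\in\Gamma_F(Ad)$ we have $|\mb|\le Ad/S$, which leaves at most $e^{\epsilon d/2}$ choices of $\mb$ by \eqref{eq:binom}. Given $\mb$, the entries of $\gamma$ lie in the box with $B_j=Ce^{S(m_j+1)/2}$, and $\prod_jB_j\le(Ce^{(A+S)/2})^d$. By Proposition \ref{prop:box}, each of the four entries takes at most $e^{\epsilon d/8}$ values.
\end{proof}

The next lemma separates the diagonal from its translates. It rests on Schinzel's theorem \cite{Sch} that
\begin{equation}\label{eq:schinzel}
\prod_j\max(1,|\xi_j|)\ge\Big(\frac{1+\sqrt5}2\Big)^{d/2}\qquad\text{for }\xi\in\Oc_F\setminus\{0,\pm1\}.
\end{equation}
Height gaps play a similar role in the geometry of arithmetic lattices with trace field of large degree; see \cite{FHR}.

\begin{lemma}\label{lem:gap}
For any $F$, any $\tau,\tau'\in\Fc_Y$ and any $\gamma\in\Gamma_F\setminus\Gamma_\Qb$, we have $\sum_j\rho_j>d\log(1.1)/Y$.
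\end{lemma}

\begin{proof}
Let $\gamma=\smat abc{a'}\in\SL_2(\Oc_F)$ and $t_j:=e^{\rho_j/2}\ge1$. We suppose that $\prod_jt_j^{2Y}\le1.1^d$, and show that $\gamma\in\SL_2(\Zb)$. Since $\frac43\cdot1.1^2<\frac{1+\sqrt5}2$, it follows from \eqref{eq:schinzel} that for $\xi\in\Oc_F$,
\begin{equation}\label{eq:small}
|\xi_j|\le\tfrac2{\sqrt3}\,t_j^{2Y}\text{ for all }j\quad\Longrightarrow\quad\xi\in\{0,\pm1\}.
\end{equation}
The rows and columns of
\[
g_{\tau'}^{-1}\gamma_jg_\tau=\begin{pmatrix}(a_j-c_jx')\sqrt{y/y'}&*\\c_j\sqrt{yy'}&(c_jx+a_j')\sqrt{y'/y}\end{pmatrix}
\]
have length at most $t_j$. As $y,y'\ge\sqrt3/2$, we get $c\in\{0,\pm1\}$ from \eqref{eq:small}.

Let $c=\pm1$. The product of the entries of the first column gives $|a_j-cx'|\,y\le t_j^2/2$, so $|a_j|\le(\frac12+\frac1{\sqrt3})t_j^2$. The second row gives the same bound for $a_j'$. Hence $a,a'\in\Zb$ by \eqref{eq:small}, and $b=(aa'-1)/c\in\Zb$.

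Let $c=0$, so that $aa'=1$. If $y\ge y'$ then $|a_j|\le t_j$ for all $j$, and otherwise $|a_j'|\le t_j$ for all $j$. So we may assume $a=a'=1$. Then $|\tau+b_j-\tau'|=2\sqrt{yy'}\sinh(\rho_j/2)\le2Y(t_j-1)$. Thus $|b_j|\le1+2Y(t_j-1)\le t_j^{2Y}$, and $b\in\Zb$.
\end{proof}

\section{Bergman Kernel Estimates}\label{sec:kernel}

Let $f$ run over an orthonormal basis of $S_{F,k}$ for the Petersson product on $\Gamma_F\backslash\Hb^d$, formed with the measure $d\mu=y^{-2}dx\,dy$ on each factor. The normalized restriction of the Bergman kernel is
\[
K_{F,k}(\tau,\tau'):=\Big(\frac{4\pi}{k-1}\Big)^d(yy')^{w/2}\sum_ff^\Delta(\tau)\overline{f^\Delta(\tau')}.
\]
For $g=\smat abc{a'}\in\SL_2(\Rb)$ put $\rho(g):=\dist(gi,i)$ and $\phi(g):=2/(a+a'+i(c-b))$. Then $|\phi(g)|=1/\cosh(\rho(g)/2)$ and $\phi(g^{-1})=\overline{\phi(g)}$. For $k\ge4$ there is the classical expansion \cite[Ch.~II, \S1]{Fr}
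\begin{equation}\label{eq:kernel}
K_{F,k}(\tau,\tau')=\sum_{\gamma\in\Gamma_F}\Phi(\gamma)^k,\qquad\Phi(\gamma):=\prod_j\phi(g_{\tau'}^{-1}\gamma_jg_\tau).
\end{equation}
We have $|\Phi(\gamma)|\le\min(1,2^de^{-\sum_j\rho_j/2})$. So Lemma \ref{lem:count}(1) gives, for $\tau\in\Fc_Y$ and $\tau'\in\Hb$,
\begin{equation}\label{eq:four}
\sum_{\gamma\in\Gamma_F}|\Phi(\gamma)|^4\le C^d,\qquad\sum_{\gamma\notin\Gamma_F(T)}|\Phi(\gamma)|^4\le C^de^{-T/2}.
\end{equation}
When $d$ is even we also need $k=2$, where \eqref{eq:kernel} does not converge absolutely. There we truncate by means of the spectral gap.

\begin{lemma}\label{lem:trunc}
For any $F$, any admissible $k$, any $\tau,\tau'\in\Fc_Y$ and any $T\ge0$,
\[
\Big|K_{F,k}(\tau,\tau')-\sum_{\gamma\in\Gamma_F(T)}\Phi(\gamma)^k\Big|\le C^d\big(e^{-T/10}+e^{-T}|\Gamma_F(T)|\big).
\]
\end{lemma}

\begin{proof}
For $k\ge4$ this follows from \eqref{eq:four}. Let $k=2$ and $\mathcal H:=L^2(\Gamma_F\backslash\PSL_2(\Rb)^d)$, where each factor carries the Haar measure that projects to $\mu$. We view $S_{F,2}$ as the subspace of $\mathcal H$ of vectors that are holomorphic of weight $2$ in each variable, and let $P$ be the orthogonal projection onto it.

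The residual spectrum of $\mathcal H$ consists of the constants, and the continuous spectrum is tempered. By the bound $1/4$ of Gelbart and Jacquet \cite{GJ} towards the Ramanujan conjecture, which holds over every number field, the archimedean components of cusp forms are almost $L^4$. Let $\pi_j$ be the action of the $j$-th factor on $\mathcal H$. By \cite{CHH}, any $u,u'\in\mathcal H$ of weight $2$ in the $j$-th variable then satisfy
\begin{equation}\label{eq:decay}
|\langle\pi_j(g)u,u'\rangle|\le\Xi(g)^{1/2}\|u\|\|u'\|\ll e^{-\rho(g)/5}\|u\|\|u'\|.
\end{equation}
Here $\Xi\ll(1+\rho)e^{-\rho/2}$ is the Harish-Chandra function, and the implied constants are absolute.

Put $\psi:=\phi^2/4\pi$. For $m\ge0$, let $\psi_m$ be equal to $\psi$ where $m\le\rho<m+1$, and to zero elsewhere. Right convolution with $\psi_m$ in the $j$-th variable is a self-adjoint operator $R_{j,m}$ on $\mathcal H$, whose image has weight $2$ in that variable. Since $\int|\psi_m|\ll1$, we get $\|R_{j,m}\|\ll e^{-m/5}$ from \eqref{eq:decay}.

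We claim that $\sum_mR_{j,m}$ is the orthogonal projection onto the vectors that are holomorphic of weight $2$ in the $j$-th variable. By the mean value property, $\sum_{m<n}R_{j,m}$ acts on these vectors by $\tanh^2(n/2)$, which tends to $1$. Let $u$ be a unit vector of weight $2$ in any other irreducible constituent $\pi$ of $\pi_j$. The sum acts on $u$ by the scalar $\int\psi(g)\langle\pi(g^{-1})u,u\rangle\,dg$. The Casimir operator kills $\psi$ and has a non-zero eigenvalue on $\pi$, so integration by parts shows that this scalar vanishes. There are no boundary terms, since $\psi$ and its derivatives are $O(e^{-\rho})$, while the matrix coefficient and its derivatives are $O(e^{-\rho/5})$. This proves the claim.

Let $R_\mb:=\prod_jR_{j,m_j}$, which is convolution with $\psi_\mb:=\bigotimes_j\psi_{m_j}$, and let $\kappa:=\tanh^2(1/2)$. We have shown that $P=\sum_\mb R_\mb$ and $R_\zb P=PR_\zb=\kappa^dP$. Hence
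\begin{equation}\label{eq:P}
P=\kappa^{-2d}\sum_\mb R_\zb R_\mb R_\zb,\qquad\|R_\mb\|\le C^de^{-|\mb|/5}.
\end{equation}
Embed $g_\tau$ diagonally in $\PSL_2(\Rb)^d$. Then $(R_\zb u)(g_\tau)=\langle u,\chi_\tau\rangle$ for a vector $\chi_\tau\in\mathcal H$ with
\[
\|\chi_\tau\|^2=\sum_{\gamma\in\Gamma_F}(\psi_\zb*\psi_\zb)(g_\tau^{-1}\gamma g_\tau)\le C^d,
\]
by Lemma \ref{lem:count}(1). So the kernel of $R_\zb R_\mb R_\zb$ at $(g_\tau,g_{\tau'})$, which is $\langle R_\mb\chi_{\tau'},\chi_\tau\rangle$, is bounded by $C^de^{-|\mb|/5}$. The kernel of $P$ at this point is $(4\pi)^{-d}K_{F,2}(\tau,\tau')$. Summing over $|\mb|>T-3d$ in \eqref{eq:P}, we obtain
\[
\Big|(4\pi)^{-d}K_{F,2}(\tau,\tau')-\sum_{\gamma\in\Gamma_F}\Psi(g_{\tau'}^{-1}\gamma g_\tau)\Big|\le C^de^{-T/10},
\]
where $\Psi:=\kappa^{-2d}\sum_{|\mb|\le T-3d}\psi_\zb*\psi_\mb*\psi_\zb$. By the triangle inequality, only $\gamma\in\Gamma_F(T)$ contribute to the sum.

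Finally, $\psi*\psi_0=\kappa\psi$ by the mean value property, and $\psi_0*\psi=\kappa\psi$ by taking adjoints. Hence
\[
\psi^{\otimes d}-\Psi=\kappa^{-2d}\,\psi_\zb*\Big(\sum_{|\mb|>T-3d}\psi_\mb\Big)*\psi_\zb .
\]
The $\psi_\mb$ have disjoint supports and $|\psi_\mb|\le e^{-|\mb|}$, so this function is bounded by $C^de^{-T}$. Since $\psi^{\otimes d}(g_{\tau'}^{-1}\gamma g_\tau)=(4\pi)^{-d}\Phi(\gamma)^2$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:kernel}
If $F$ satisfies \eqref{eq:T} and $w=kd$ is large in terms of $Y$, then
\[
|K_{F,k}(\tau,\tau')-K_{\Qb,w}(\tau,\tau')|\le w^{-3}\qquad\text{for all }\tau,\tau'\in\Fc_Y.
\]
\end{prop}

\begin{proof}
By \eqref{eq:kernel} for $\Qb$, we have $K_{\Qb,w}=\sum_{\gamma\in\Gamma_\Qb}\Phi(\gamma)^k$. By Lemma \ref{lem:gap} and the convexity of $\log\cosh$, there is $\eta\in(0,1)$, depending only on $Y$, such that
\[
|\Phi(\gamma)|\le e^{-\eta d}\qquad\text{for }\gamma\in\Gamma_F\setminus\Gamma_\Qb.
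\]
If $k\ge4$, then \eqref{eq:four} bounds the difference of the kernels by $C^de^{-\eta(k-4)d}$. This is at most $e^{-\eta w/2}$ once $k$ exceeds some $k_1\ge4$ depending only on $Y$.

Now let $k\le k_1$, so that $d\ge w/k_1$ is large. Choose $A$ with $Ce^{-A/10}\le e^{-2}$, where $C$ is the constant of Lemma \ref{lem:trunc}, and take $T=Ad$. By Lemma \ref{lem:count}(2) we have $|\Gamma_F(T)|\le e^{\eta d}$. So the error in Lemma \ref{lem:trunc} is at most $2e^{-d}$, and the elements of $\Gamma_F(T)\setminus\Gamma_\Qb$ contribute at most $e^{\eta d-k\eta d}\le e^{-\eta d}$. The elements of $\Gamma_\Qb\setminus\Gamma_F(T)$ satisfy $\dist(\gamma\tau,\tau')>A$. By \eqref{eq:four} for $\Qb$, they contribute at most $C\cosh(A/2)^{4-w}$ to $K_{\Qb,w}$. All these bounds decay exponentially in $w$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:weight}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
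If \eqref{eq:T} fails, then the coefficient of $q$ vanishes in the restriction of every Hilbert modular form on $\SL_2(\Oc_F)$. For $w\ge12$, the space $S_w$ contains $\Delta E_4^{(w-12)/4}=q+O(q^2)$. So (2) and (3) each imply (1). By Proposition \ref{prop:basis}, it remains to show that \eqref{eq:T} implies $\Theta_{F,k}^\Delta=M_w$ when $w$ exceeds an absolute constant.

Fix $Y:=e^{4\pi}C_0^2/\varepsilon_0$, which is an absolute constant, and give $M_w$ the norm
\[
\|g\|:=\sup_{\tau\in\Fc_Y}y^{w/2}|g(\tau)|.
\]
For any proper subspace of a finite-dimensional normed space, some unit vector has distance $1$ from it. So it suffices to show that every $g=\sum_na_nq^n\in M_w$ with $\|g\|=1$ lies within $1/2$ of $\Theta_{F,k}^\Delta$.

We first remove the initial coefficients of $g$. Let $J:=\lfloor w/Y\rfloor+1$ and $p:=\sum_{n<J}a_nq^n$. Integration along horizontal segments gives $y^{w/2}|a_nq^n|\le1$ for $1\le y\le Y$. Taking $y=Y$, we find
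\[
\|p\|_1\le J\big(e^{2\pi}/\sqrt Y\big)^w=J\varepsilon_0^{w/2}C_0^{-w}.
\]
Using the first bound for $y\ge1$ and the second for $y\le1$, we see that $y^{w/2}|p|\le J$ on $\Fc_Y$. Since $\deg p\le w/Y\le\varepsilon_0w$, Proposition \ref{prop:cusp} applies to $p$ and gives a form $h\in\Theta^\Delta_{F,k}$. For $y\ge\sqrt3/2$ we have $16e^{-2\pi y}\le\frac12e^{-y}$, and so
\[
y^{w/2}|h-p|\le J(\varepsilon_0y)^{w/2}\sum_{l>\varepsilon_0w}2^{-l}e^{-ly}\le J\big(\sqrt{\varepsilon_0y}\,e^{-\varepsilon_0y}\big)^w\le J.
\]
Thus $f:=g-h$ is a cusp form divisible by $q^J$, with $\|f\|\le1+2J\le w$.

This form is very small outside $\Fc_Y$. Indeed, apply the maximum principle to $f/q^J$ on the region $y\ge Y/2$. With $t:=2y/Y$, and using $J\ge w/Y$, we get
\begin{equation}\label{eq:tail}
y^{w/2}|f(\tau)|\le w\big(\sqrt t\,e^{-\pi(t-1)}\big)^w\le we^{-2w}\qquad\text{for }y\ge Y.
\end{equation}

The reproducing formula for $f$ reads
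\[
y^{w/2}f(\tau)=\frac{w-1}{4\pi}\int_{\Fc}K_{\Qb,w}(\tau,\tau')\,(y')^{w/2}f(\tau')\,d\mu(\tau').
\]
Define $f_1$ by
\[
y^{w/2}f_1(\tau):=\frac{w-1}{4\pi}\int_{\Fc_Y}K_{F,k}(\tau,\tau')\,(y')^{w/2}f(\tau')\,d\mu(\tau').
\]
Then $f_1$ lies in $S_{F,k}^\Delta$, hence in $\Theta_{F,k}^\Delta$ by Proposition \ref{prop:basis}. Let $\tau\in\Fc_Y$. For $\tau'\in\Fc_Y$ we compare the two integrands by Proposition \ref{prop:kernel}. For $\tau'\in\Fc\setminus\Fc_Y$ we use \eqref{eq:tail} and the bound $|K_{\Qb,w}(\tau,\tau')|\le C$ from \eqref{eq:four}. As $\mu(\Fc)=\pi/3$, this gives
\[
\|g-h-f_1\|=\|f-f_1\|\le\frac w{12}\big(w^{-2}+Cwe^{-2w}\big).
\]
The right side is at most $1/2$ for large $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $d_0:=w_0/2$. If $d\ge d_0$, then $kd\ge w_0$ for every admissible $k$. So Theorem \ref{thm:weight} applies to every graded piece of positive weight in \eqref{eq:main}.
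\end{proof}

\section{Fields of Bounded Degree}\label{sec:bounded}

Call a pair $(F,k)$ with $k$ admissible \emph{deficient} if $S_{F,k}^\Delta\ne S_{kd}$. For a subfield $E\subset F$, the weight $k[F:E]$ is admissible for $E$, and the diagonal restriction on $S_{F,k}$ factors through $S_{E,k[F:E]}$. So $(F,k)$ is deficient whenever $(E,k[F:E])$ is. Call a deficient pair \emph{minimal} if it does not arise in this way from a proper subfield. No pair $(\Qb,k)$ is deficient. In the next result we do not assume \eqref{eq:T}.

\begin{prop}\label{prop:minimal}
For each $w$ there are, up to isomorphism, only finitely many minimal deficient pairs $(F,k)$ with $kd=w$.
\end{prop}

\begin{proof}
Otherwise there are minimal deficient pairs $(F_i,k)$, $i\ge1$, with the $F_i$ pairwise non-isomorphic of the same degree $d$. Let $E$ have maximal degree among the fields that embed in infinitely many $F_i$. Passing to a subsequence, we assume that $E\subset F_i$ for all $i$. Then $s:=[F_i:E]\ge2$.

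Fix $B>0$. We claim that for large $i$, every integer of $F_i$ with all conjugates bounded by $B$ lies in $E$. Indeed, such integers have only finitely many possible minimal polynomials. If infinitely many $F_i$ contained one outside $E$, then a fixed proper extension of $E$ would embed in infinitely many $F_i$.

Fix $\tau,\tau'\in\Fc_2$ and $T\ge0$. By the claim, $\Gamma_{F_i}(T)=\Gamma_E(T/s)$ for large $i$. On this set, the function $\Phi^k$ for $F_i$ is equal to the function $\Phi^{ks}$ for $E$. By Lemma \ref{lem:count}(1), the set has at most $C^d(1+T)^de^{T/2}$ elements. Apply Lemma \ref{lem:trunc} to $F_i$, let $i\to\infty$, and then let $T\to\infty$. Since $ks\ge4$, we conclude from \eqref{eq:kernel} that
\[
\lim_{i\to\infty}K_{F_i,k}(\tau,\tau')=K_{E,ks}(\tau,\tau').
\]

Let $m:=\dim S_w$, and choose $\tau_1,\dots,\tau_m\in\Fc_2$ such that no non-zero form in $S_w$ vanishes at all of them. A pair $(F,k)$ with $kd=w$ is deficient exactly when the Gram matrix $(K_{F,k}(\tau_a,\tau_b))_{a,b}$ is singular. By minimality, the matrix of $(E,ks)$ is non-singular. So the matrix of $(F_i,k)$ is non-singular for large $i$, a contradiction.
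\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(1) Let $\Ec$ be the set of fields $E$ that occur in a minimal deficient pair $(E,k')$ with $k'[E:\Qb]<w_0$, taken up to isomorphism. It is finite by Proposition \ref{prop:minimal}, and does not contain $\Qb$. Suppose that $F$ satisfies \eqref{eq:T} but not \eqref{eq:main}. Then some pair $(F,k)$ is deficient by Proposition \ref{prop:basis}, and $kd<w_0$ by Theorem \ref{thm:weight}. Any subfield $E\subset F$ of least degree with $(E,k[F:E])$ deficient belongs to $\Ec$.

(2) The algebra $\Mcal_\Qb^{(4d/d_2)}$ is finitely generated. So if \eqref{eq:main} fails for $F$, then $(F,k)$ is deficient for some $k$ in a finite set depending only on $d$. If $F$ is primitive, this pair is minimal, and Proposition \ref{prop:minimal} leaves finitely many possibilities for $F$.
\end{proof}

\begin{thebibliography}{GPSR87}

\bibitem[B\"oc83]{Bo} S.~B\"ocherer, \emph{\"Uber die Fourier--Jacobi-Entwicklung Siegelscher Eisensteinreihen}, Math. Z. \textbf{183} (1983).

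\bibitem[BL22]{BL} G.~Bogo and Y.~Li, \emph{Span of restriction of Hilbert theta functions}, arXiv:2207.10922.

\bibitem[CHH88]{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988).

\bibitem[DGS77]{DGS} P.~Delsarte, J.-M.~Goethals and J.~J.~Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977).

\bibitem[Dob08]{Do} E.~Dobrowolski, \emph{A note on integer symmetric matrices and Mahler's measure}, Canad. Math. Bull. \textbf{51} (2008).

\bibitem[EZ85]{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem[FHR26]{FHR} M.~Fraczyk, S.~Hurtado and J.~Raimbault, \emph{Benjamini--Schramm convergence of arithmetic locally symmetric spaces}, arXiv:2602.01784.

\bibitem[Fre90]{Fr} E.~Freitag, \emph{Hilbert modular forms}, Springer, 1990.

\bibitem[GJ78]{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978).

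\bibitem[GPSR87]{GPSR} S.~Gelbart, I.~Piatetski-Shapiro and S.~Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, Springer, 1987.

\bibitem[HLX02]{HLX} X.-D.~Hou, K.~H.~Leung and Q.~Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002).

\bibitem[JS81]{JS} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981).

\bibitem[KR88]{KR} S.~Kudla and S.~Rallis, \emph{On the Weil--Siegel formula}, J. Reine Angew. Math. \textbf{387} (1988).

\bibitem[LL79]{LL} J.-P.~Labesse and R.~P.~Langlands, \emph{$L$-indistinguishability for $\mathrm{SL}(2)$}, Canad. J. Math. \textbf{31} (1979).

\bibitem[RS23]{RS2} O.~Regev and N.~Stephens-Davidowitz, \emph{A simple proof of a reverse Minkowski theorem for integral lattices}, preprint, 2023.

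\bibitem[RS24]{RS} O.~Regev and N.~Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. (2) \textbf{199} (2024).

\bibitem[Sch73]{Sch} A.~Schinzel, \emph{On the product of the conjugates outside the unit circle of an algebraic number}, Acta Arith. \textbf{24} (1973).

\bibitem[Vem22]{Ve} S.~Vemulapalli, \emph{Bounds on successive minima of orders in number fields and scrollar invariants of curves}, preprint, 2022.

\bibitem[Yat19]{Ya} P.~Yatsyna, \emph{A lower bound for the rank of a universal quadratic form with integer coefficients in a totally real number field}, Comment. Math. Helv. \textbf{94} (2019); arXiv:1808.01441.

\end{thebibliography}
\end{document}
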